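\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ov}{\overline}

\title{Closed-string non-associativity at finite flux and arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closed-string tri-product was extracted from tachyon correlators on the sphere, at linear order in a constant flux and for restricted momenta and windings. We remove these restrictions in a flat background of split signature in which the flux is null. First, we determine the exact correlators at every genus and for arbitrary momenta and windings. Second, we show that winding operators multiply with a non-associative product and compute its associator, also for non-constant flux. For constant flux it is the 24th root of unity $\exp[2\pi i\,H(w_1,w_2,w_3)/24]$, and iterating it gives the exponential $N$-product. Third, we find that the flux phase has a monodromy on moduli space, governed by the Johnson homomorphism, which survives momentum conservation. Because of it, the correlators are single-valued only after the flux dependence has been summed to all orders.
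\end{abstract}

\section{Introduction and Motivation}

String theory allows one to study in a controlled way how the classical notion of a point can break down. The best understood example is a D-brane with constant two-form flux, on which fields multiply with the Moyal-Weyl product \cite{Schomerus,SW}. Three features make that example convincing:
\begin{enumerate}
\item The product is derived from the world-sheet at a finite value of the flux.
\item It is the leading coefficient of an operator product expansion, and the products of $N$ fields are its iterates.
\item Its effect can be followed to world-sheets of higher topology.
\end{enumerate}
In this paper we establish closed-string counterparts of all three.

\paragraph{Background fluxes}
For closed strings the two-form is replaced by a three-form $H$. Successive T-dualities turn a torus with $H$-flux into backgrounds with $f$-, $Q$- and $R$-flux \cite{STW}, and the last of these has been related to non-associative geometry \cite{BHM,BP,Lust}. Following \cite{BDLPR,P}, we describe all of them in the $H$-flux frame. Momentum modes of the $R$-flux background are then winding modes. Those of the $f$- and $Q$-flux backgrounds carry momentum in some directions and winding in the others.

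\paragraph{Tri-product}
In \cite{BDLPR}, reviewed in \cite{P}, tachyon correlators on the sphere were computed at linear order in a constant flux parameter $\theta$. They contain the Rogers dilogarithm
\begin{equation}
L(\lambda)={\rm Li}_2(\lambda)+\tfrac12\log\lambda\,\log(1-\lambda)\;,\qquad L(0)=0\;,\quad L(1)=\tfrac{\pi^2}{6}\;.
\end{equation}
Their behavior under permutations suggested that $N$ plane waves multiply with the phase
\begin{equation}\label{old}
\exp\Bigl(-\tfrac{i\pi^2}{2}\sum_{i<j<k}\theta^{abc}\,p_{i,a}\,p_{j,b}\,p_{k,c}\Bigr)\;.
\end{equation}
The exponential form could not be derived, since the background is not conformal at second order. Moreover, momentum and winding had to obey $H_{abc}\,p^bw^c=0$, which excluded the $f$- and $Q$-flux frames. Since \eqref{old} is trivial when momentum is conserved, it was concluded that non-associativity leaves no trace on shell.

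\paragraph{Earlier work}
A non-associative star product on phase space was constructed to all orders in \cite{MSS,BL}, and \eqref{old} was recovered from it in \cite{AS}. These derivations do not use closed-string correlators. Tri-products for non-constant fluxes were studied at leading order in \cite{BFHLS}.

The world-sheet result closest to ours is due to Aldi and Heluani \cite{AH}. They identified the winding ground states with sections of line bundles, as we do below, and found an exponentiated Rogers dilogarithm in a four-point function on the sphere. Their fields are chiral by construction and their correlators are multi-valued. As they point out, these are not the physical correlators of the sigma-model.

We also use several known tools. These are the holonomy of gerbes \cite{Gaw,GR,Wal}, from which a three-cocycle was extracted for defects in \cite{RS}, the harmonic volume of Harris \cite{Harris}, and the description of the Johnson homomorphism by mapping tori \cite{Johnson,Hain}.

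\paragraph{Strategy and outline}
We add non-compact directions to the torus such that every contraction of two flux tensors vanishes. The theory is then conformal at finite flux, and its path integral localizes. To our knowledge, the following results are new.
\begin{itemize}
\item In section \ref{sec_corr} we obtain the tachyon correlators at every genus, exactly in the flux and without any constraint relating momentum and winding. They are given in \eqref{corr}. For constant flux, \eqref{Phi} expresses their phase through chiral iterated integrals.
\item In section \ref{sec_tri} we derive a binary product from the operator product of winding tachyons. Its exact associator is \eqref{assoc}, for constant or non-constant flux. The $N$-product \eqref{Nprod} follows.
\item In section \ref{sec_mono} we compute the monodromy \eqref{mono} of the phase. It is non-trivial on shell, starting with the four-point function on the sphere and the vacuum amplitude at genus three.
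\end{itemize}
The price for exactness is that the target space has split signature. For the positive-definite torus of \cite{BDLPR,P}, our phase gives the correlators at linear order in the flux, and we make no claim beyond that order.

\section{Correlation functions at arbitrary genus}
\label{sec_corr}

In this section we define the theory and compute its correlators. We allow for any flux in section \ref{sec_struct} and specialize to constant flux in section \ref{sec_const}.

\subsection{Structure of the conformal field theory}
\label{sec_struct}

\paragraph{Setting}
Let $T^d=V/\Lambda$ with $V=\mathbb R^d$ and $\Lambda=\mathbb Z^d$. It carries a constant positive metric $G$ and a closed three-form $H=\frac16H_{abc}\,dx^a\wedge dx^b\wedge dx^c$ with integral periods. We write
\begin{equation}
H_x(u,v,w)=H_{abc}(x)\,u^av^bw^c\;,
\end{equation}
where a wedge product is understood if the arguments are forms. On a Riemann surface $\Sigma$ of genus $g$ we consider fields $x:\Sigma\to T^d$ and $y:\Sigma\to V^*$ with weight
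\begin{equation}\label{action}
\exp\Bigl(-\frac1{4\pi\alpha'}\int_\Sigma G_{ab}\,dx^a\wedge *dx^b-\frac{i}{2\pi}\int_\Sigma dy_a\wedge *dx^a\Bigr)\,\Hol(x)\;,
\end{equation}
where $\Hol(x)$ is the exponentiated Wess-Zumino term.

Up to a Wick rotation of $y$, this is a sigma-model on a flat space of signature $(d,d)$. The inverse metric has no $xx$-components. Hence all contractions of two flux tensors vanish, including the one that obstructs conformal invariance in \cite{BDLPR}.

\paragraph{Wess-Zumino term}
We choose a gerbe with curvature $H$ and use the following standard facts \cite{Gaw,GR,Wal}. There is a Hermitian line bundle with unitary connection $\nabla$ on the loop space of $T^d$, and reversing a loop dualizes the fiber. To a smooth map $x$ from a compact oriented surface one assigns a unit vector $\Hol(x)$ in the tensor product of the fibers over the boundary loops, such that:
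\begin{itemize}
\item[(W1)] $\Hol$ is invariant under orientation-preserving diffeomorphisms of the surface.
\item[(W2)] $\Hol$ is multiplicative under gluing. For a cylinder it is the parallel transport along the corresponding path of loops.
\item[(W3)] Under a variation of the map, $\nabla_{\delta x}\Hol=\pi i\int H_x(\delta x,dx,dx)\,\Hol$.
\end{itemize}
For $w\in\Lambda$ we call $s\mapsto X+sw$, $0\le s\le1$, the straight loop through $X$. Restricting to such loops gives a line bundle $L_w$ over $T^d$.

\paragraph{Vertex operators}
A tachyon vertex operator $\mathcal V_i$ at $z_i$, with local coordinate $\zeta_i$, is labeled by a winding $w_i\in\Lambda$, a momentum $\kappa_i\in V$ and a smooth section $\psi_i$ of $L_{w_i}$. It forces $x$ to wind by $w_i$ around $z_i$, and inserts $e^{-i\kappa_i\cdot y}$ and $\psi_i$.

The field $y$ is a Lagrange multiplier. Integrating over it imposes $d*dx=2\pi\sum_i\kappa_i\,\delta_{z_i}$. Thus $x$ is harmonic away from the punctures, and near them
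\begin{equation}\label{asym}
x=x_i+a_i\log\zeta_i+b_i\log\ov\zeta_i+O(|\zeta_i|)\;,\qquad
a_i=\frac{\kappa_i}2+\frac{w_i}{4\pi i}\;,\quad b_i=\frac{\kappa_i}2-\frac{w_i}{4\pi i}\;.
\end{equation}
Solutions exist if and only if $\sum\kappa_i=\sum w_i=0$. They are labeled by the periods $A_I,B_I\in\Lambda$ along a canonical basis of cycles $\gamma_I,\tilde\gamma_I$, and by the value $x_0$ at a reference point $p_0$.

To define $\Hol(x)$ for such a map, we remove the discs $|\zeta_i|<\epsilon$ and call the remaining surface $\Sigma_\epsilon$. Its $i$-th boundary circle runs clockwise, and its image is $O(\epsilon)$-close to the straight loop through $x_i+\kappa_i\log\epsilon$. We transport the holonomy to this straight loop, and then along a straight line to the one through $x_i$.

By (W2) and (W3), decreasing $\epsilon$ changes the result by the flux between the image of an annulus and its asymptotic cylinder. Due to \eqref{asym} this flux is $O(\epsilon)$. The limit $\epsilon\to0$ therefore exists and is a unit vector in $\bigotimes_i(L_{w_i}^{-1})_{x_i}$.

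\paragraph{Exact correlators}
The constraint imposed by $y$ is linear. Its Jacobian is a power of the determinant of the Laplacian and depends neither on $x$ nor on $H$. We collect it, together with $\delta(\sum\kappa_i)$, in a factor $Z_0$. Let $S_0$ be the $G$-term in \eqref{action} with its $\log\epsilon$ divergences subtracted. We then arrive at
\begin{equation}\label{corr}
\boxed{\;\bigl\langle\mathcal V_1\cdots\mathcal V_N\bigr\rangle
=Z_0\sum_{A_I,B_I\in\Lambda}\;\int_{T^d}d^dx_0\;e^{-S_0[x]}\,\Hol(x)\prod_{i=1}^N\psi_i(x_i)\;.\;}
\end{equation}
This evaluation of a functional delta function is the only path-integral step needed for our exact results. One may equally take \eqref{corr} as the definition of the correlators.

The sum converges absolutely, since the quadratic part of $S_0$ in the periods is positive definite and $|\Hol|=1$. It runs over all harmonic maps with the given singularities, and does not refer to a choice of cycles or to an ordering of the punctures. By (W1), the correlators are therefore crossing symmetric and modular invariant.

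\subsection{Constant flux}
\label{sec_const}

\paragraph{The cut surface}
We now let $H$ be constant. We cut $\Sigma_\epsilon$ along the $2g$ cycles, based at $p_0$, and along paths $\eta_i$ from $p_0$ to the points $p_i$ at $\zeta_i=\epsilon$. The result is a disc $P$, on which $x$ lifts to $V$. Let $x_0$ be its value at one fixed corner over $p_0$.

Each cut appears twice in $\partial P$. We denote by $e$ the copy oriented like $\partial P$. On the other copy $x$ is shifted by a vector $t_e\in\Lambda$, and in particular $t_{\eta_i}=-w_i$. We set $n_e=\int_edx$ if $e$ is a cycle, and $n_e=x_0-x(\text{initial point of }e)$ if $e=\eta_i$. Consider the functional
\begin{equation}\label{F}
F[x]=\frac16\int_PH(x,dx,dx)+\frac16\sum_e\Bigl[\int_eH(t_e,x,dx)-H(t_e,n_e,x_0)\Bigr]\;.
\end{equation}

We vary $F$ among smooth maps in a fixed homotopy class which are straight on the boundary. Let $X_i$ be the value at the end of $\eta_i$. Integration by parts gives
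\begin{equation}
\begin{split}
\delta\int_PH(x,dx,dx)&=3\int_PH(\delta x,dx,dx)+2\oint_{\partial P}H(x,\delta x,dx)\;,\\
\delta\int_eH(t_e,x,dx)&=2\int_eH(t_e,\delta x,dx)+\bigl[H(t_e,x,\delta x)\bigr]_{\partial e}\;.
\end{split}
\end{equation}
The two copies of a cut contribute $-2\int_eH(t_e,\delta x,dx)$ to the first line, which cancels the integral in the second. Because $\sum w_i=0$, the endpoints over $p_0$ contribute $\sum_eH(t_e,n_e,\delta x_0)$. This is canceled by the last term of \eqref{F}. Finally, the $i$-th circle gives $-2H(w_i,X_i,\delta X_i)$ and the end of $\eta_i$ gives $-H(w_i,X_i,\delta X_i)$. Hence
\begin{equation}\label{dF}
\delta F=\frac12\int_{\Sigma_\epsilon}H(\delta x,dx,dx)-\frac12\sum_iH(w_i,X_i,\delta X_i)\;.
\end{equation}

The $X_i$ can be varied independently. Comparing \eqref{dF} with (W3) therefore shows that the pull-back of $L_w$ to $V$ has a unitary trivialization in which
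\begin{equation}\label{conn}
\nabla=d-\pi i\,H(w,X,dX)\;,
\end{equation}
and that in these trivializations $\Hol$ equals $e^{2\pi iF}$ times a constant phase. The constant depends only on the homotopy class and on the cuts. Including the transport back to $x_i$, the holonomy in \eqref{corr} becomes
\begin{equation}\label{defPhi}
\Hol(x)={\rm const}\cdot e^{2\pi i\Phi}\;,\qquad
\Phi=\lim_{\epsilon\to0}\Bigl(F+\tfrac12\log\epsilon\sum_iH(w_i,x_i,\kappa_i)\Bigr)\;.
\end{equation}

\paragraph{Chiral splitting}
On $P$ we write $x=x_L+x_R$, with $x_L$ holomorphic and $x_R$ anti-holomorphic. The differential $dx_L$ has residues $a_i$, and its holomorphic part is fixed by the periods of $x$. Accordingly we split the shifts as $t_e=\ell_e+r_e$. For $e=\eta_i$ we have $\ell_e=-2\pi i\,a_i$ and $r_e=2\pi i\,b_i$. We also define
\begin{equation}
Q_e=H(\ell_e-r_e,x_L,x_R)\;,\qquad R_e=H(\ell_e,x_L-x_R,r_e)\;.
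\end{equation}

Since two holomorphic one-forms wedge to zero, we have
\begin{equation}
H(x,dx,dx)=-2\,d\omega\;,\qquad\omega=H(x_L,dx_L,x_R)+H(x_R,dx_R,x_L)\;.
\end{equation}
The first term of \eqref{F} thus equals $-\frac13\oint_{\partial P}\omega$. The two copies of a cut contribute $\frac13\int_e\Delta\omega$ to it, where
\begin{equation}
\Delta\omega=H(r_e,x_L,dx_L)+H(\ell_e,x_R,dx_R)+H(\ell_e,dx_L,x_R)+H(r_e,dx_R,x_L)+dR_e
\end{equation}
is the jump of $\omega$. When we add the second term of \eqref{F}, the mixed terms combine into a total derivative,
\begin{equation}
2\Delta\omega+H(t_e,x,dx)=H(\ell_e+3r_e,x_L,dx_L)+H(r_e+3\ell_e,x_R,dx_R)+d(Q_e+2R_e)\;.
\end{equation}
On the $i$-th circle, $x_L$ and $x_R$ increase linearly by $\ell_{\eta_i}$ and $r_{\eta_i}$, up to terms which drop out as $\epsilon\to0$. The integral of $\omega$ over this circle is therefore $-Q_{\eta_i}-\frac12R_{\eta_i}$, evaluated at the end $p_i$ of $\eta_i$. Collecting terms, we obtain
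\begin{equation}\label{Phi}
\boxed{\;\begin{aligned}
6\,\Phi=\;&\sum_e\Bigl[\int_eH(\ell_e+3r_e,x_L,dx_L)+\int_eH(r_e+3\ell_e,x_R,dx_R)\Bigr]\\
&+\sum_e\Bigl(\bigl[Q_e+2R_e\bigr]_{\partial e}-H(t_e,n_e,x_0)\Bigr)+\sum_i\bigl(2Q_{\eta_i}+R_{\eta_i}\bigr)(p_i)\;.
\end{aligned}\;}
\end{equation}
Here $\log\epsilon$ is set to zero in the limit, as prescribed by \eqref{defPhi}. The first line consists of holomorphic and anti-holomorphic iterated integrals of length two. The second is a cubic polynomial in the residues and in ordinary abelian integrals.

\paragraph{The sphere}
For $g=0$ we have $x_L={\rm const}+\sum_ja_j\,l_j$ with $l_j=\log(z-z_j)$. Let $z_{ij}=z_i-z_j$, and let $\simeq$ denote equality up to polynomials in logarithms and in $x_0$. Then
\begin{equation}
\int^{z_i}(l_j\,dl_k-l_k\,dl_j)\simeq2L\Bigl(\frac{z_{ji}}{z_{jk}}\Bigr)\;,\qquad
L(\lambda)\simeq L\Bigl(\frac1{1-\lambda}\Bigr)\simeq L\Bigl(1-\frac1\lambda\Bigr)\;.
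\end{equation}
The lower limits cancel in \eqref{Phi} because $\sum a_i=\sum b_i=0$. With $\lambda_{ijk}=z_{jk}/z_{ik}$ we find
\begin{equation}\label{sphere}
\begin{split}
\Phi&\simeq\sum_{i<j<k}\Bigl[C_{ijk}\,L(\lambda_{ijk})+\widetilde C_{ijk}\,L(\ov\lambda_{ijk})\Bigr]\;,\qquad\widetilde C_{ijk}=-C_{ijk}\big|_{a\leftrightarrow b}\;,\\
C_{ijk}&=-2\pi i\bigl[H(a_i,a_j,a_k)-H(b_i,a_j,a_k)-H(a_i,b_j,a_k)-H(a_i,a_j,b_k)\bigr]\;.
\end{split}
\end{equation}
For pure momentum and for pure winding this gives, respectively,
\begin{equation}\label{CC}
C_{ijk}=-\widetilde C_{ijk}=\frac{\pi i}2\,H(\kappa_i,\kappa_j,\kappa_k)\;,\qquad\quad
C_{ijk}=\widetilde C_{ijk}=\frac1{8\pi^2}\,H(w_i,w_j,w_k)\;.
\end{equation}

\paragraph{Remarks}
\begin{itemize}
\item No relation between $\kappa_i$ and $w_i$ was assumed, so \eqref{Phi} covers all four duality frames. A non-zero $H(w_i,\cdot\,,\kappa_i)$ only produces the logarithm in \eqref{defPhi}, which is absorbed by the parallel transport of $\psi_i$.

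\item The same function describes the positive-definite torus, without $y$, at linear order. Every term of $F$ is $H$ contracted with three vectors, so a Wick contraction inside $F$ is proportional to $G^{ab}H_{abc}=0$. The contractions with plane waves $e^{ip_i\cdot x}$ replace $x$ by the harmonic map with $\kappa_i=-i\alpha'G^{-1}p_i$. Before the integration over $x_0$, the free correlator in each sector is thus multiplied by $1+2\pi i\Phi$.

\item The parameter of \cite{BDLPR,P} is $\theta=\frac{\pi^2}3\alpha'^3H$, up to the sign convention for $H$. For pure momentum, \eqref{CC} gives $2\pi iC=-3i\,\theta(p_i,p_j,p_k)$, which is the coefficient of the dilogarithm found there. We also recover the relative sign between the two chiralities in both cases.

\item For pure winding, with $w=2\pi\alpha'p$, we find $2\pi iC=6i\,\theta(p_i,p_j,p_k)$. This is $-2$ times the coefficient in \cite{BDLPR,P}. We attribute the difference to the mixed terms in \eqref{sphere}: in those papers mixed correlators are removed by a field redefinition, and the vertex operators are built from the redefined fields. Our coefficient is confirmed by independent computations in sections \ref{sec_tri} and \ref{sec_mono}.

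\item For $N=0$, equation \eqref{dF} shows that $\Phi$ depends on $x_0$ through $\sum_IH(x_0,A_I,B_I)$. Integrating over $x_0$ imposes the selection rule $\sum_IH(\cdot\,,A_I,B_I)=0$. For $d=3$, the surviving phases are the flux times the harmonic volume of \cite{Harris}.
\end{itemize}

\section{Operator products and tri-product}
\label{sec_tri}

We now turn to pure winding operators, that is, to the momentum modes of the $R$-flux background. Unless stated otherwise, $H$ need not be constant.

\subsection{The product of winding operators}

\paragraph{Definition}
We insert $n$ operators with $\kappa_j=0$ at real points $z_1>\dots>z_n$, with $\zeta_j=z-z_j$, and one more at infinity. The harmonic maps are
\begin{equation}\label{angles}
x=X+\frac1{2\pi}\sum_{j=1}^nw_j\,\vartheta_j\;,\qquad\vartheta_j=\arg(z-z_j)\;.
\end{equation}
The straight loop at $z_j$ passes through $x_j=X+\frac12\sum_{i<j}w_i$, and the one at infinity through $X$. These points do not depend on the $z_j$. We can therefore define a section of $L_{w_1+\dots+w_n}$ by
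\begin{equation}
\mu_{z_1,\dots,z_n}(\psi_1,\dots,\psi_n)(X)=\Hol(x)\prod_{j=1}^n\psi_j(x_j)\;.
\end{equation}
By \eqref{corr}, the correlator is the overlap of this section with the wave function at infinity, times the flux-independent Koba-Nielsen factor.

By (W1), $\mu$ is invariant under real translations and dilations. For $n=2$ it is thus independent of the positions, and we write
\begin{equation}
\psi_1\star\psi_2=\mu_{z_1,z_2}(\psi_1,\psi_2)\;.
\end{equation}
This is the coefficient of the ground states in the operator product of $\mathcal V_1$ and $\mathcal V_2$.

\paragraph{Factorization}
Let $\delta=z_j-z_{j+1}\to0$ and $\rho=|z-z_{j+1}|$, and split the sphere along the circle $\rho=\sqrt\delta$. Outside this circle, \eqref{angles} differs by $O(\delta/\rho)$ from the map with a single puncture of winding $w_j+w_{j+1}$. Inside, it differs by $O(\rho)$ from the two-point map with $X$ replaced by $x_j$.

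Along the straight homotopies between these maps, $|dx^a\wedge dx^b|$ is bounded by a multiple of $\sum_{i\ne k}|z-z_i|^{-1}|z-z_k|^{-1}$. The terms with $i=k$ are absent because $d\vartheta_i\wedge d\vartheta_i=0$. By (W3), both replacements therefore change the holonomy by $O(\sqrt\delta)$. On the separating circle, all maps are $O(\sqrt\delta)$-close to the straight loop through $x_j$. Using (W2), we conclude that
\begin{equation}\label{fact}
\lim_{z_j\to z_{j+1}}\mu(\dots,\psi_j,\psi_{j+1},\dots)=\mu(\dots,\psi_j\star\psi_{j+1},\dots)\;.
\end{equation}

\subsection{A tri-product}

\paragraph{Associator}
Let $n=3$, and move $z_2$ from $z_3$ to $z_1$. By \eqref{fact}, this interpolates between $\psi_1\star(\psi_2\star\psi_3)$ and $(\psi_1\star\psi_2)\star\psi_3$. The diffeomorphism which identifies the punctured spheres does not contribute to (W3), since $H(\iota_vdx,dx,dx)=0$ for any vector field $v$ on a surface. The boundary loops stay fixed, and so
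\begin{equation}\label{flow}
\partial_{z_2}\log\Hol=-\frac{2\pi i}{(2\pi)^3}\int_{\mathbb C}H_x(w_1,w_2,w_3)\;\partial_{z_2}\vartheta_2\;d\vartheta_1\wedge d\vartheta_3\;.
\end{equation}
With $z=\xi+i\chi$ we have
\begin{equation}\label{jac}
\partial_{z_2}\vartheta_2=\frac{\chi}{|z-z_2|^2}\;,\qquad
d\vartheta_1\wedge d\vartheta_3=-\frac{z_{13}\,\chi\;d\xi\wedge d\chi}{|z-z_1|^2\,|z-z_3|^2}\;,
\end{equation}
so the product of these two factors is negative in both half-planes.

To integrate \eqref{flow} over $z_2$, we use the angles as coordinates, as is familiar from deformation quantization \cite{Kon}. In the upper half-plane, $z$ is determined by $0<\vartheta_3<\vartheta_1<\pi$. The angle $\vartheta_2$ then increases from $\vartheta_3$ to $\vartheta_1$ as $z_2$ moves. Thus $(z,z_2)\mapsto(\vartheta_1,\vartheta_2,\vartheta_3)$ is a diffeomorphism onto a simplex. In the lower half-plane all angles change sign. Setting $s_j=|\vartheta_j|/2\pi$, we obtain
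\begin{equation}\label{assoc}
\boxed{\;\begin{gathered}
(\psi_1\star\psi_2)\star\psi_3=e^{2\pi i\mathcal A}\;\psi_1\star(\psi_2\star\psi_3)\;,\\
\mathcal A(X)=\sum_\pm\int_{0<s_3<s_2<s_1<\frac12}d^3s\;H_{X\pm(s_1w_1+s_2w_2+s_3w_3)}(w_1,w_2,w_3)\;.
\end{gathered}\;}
\end{equation}
The associator is the flux through two tetrahedra. The integration domain has volume $\frac1{48}$, so for constant flux
\begin{equation}\label{24}
\mathcal A=\frac1{24}\,H(w_1,w_2,w_3)\;.
\end{equation}

\paragraph{$N$-product}
For constant flux we can also follow the interpolation. We set $(z_1,z_2,z_3)=(1,\lambda,0)$ and use the identity
\begin{equation}
\lambda(1-\lambda)=(1-\lambda)|z|^2+\lambda|z-1|^2-|z-\lambda|^2
\end{equation}
to split the integrand of \eqref{flow} into partial fractions. For real $p\ne q$ and a large radius $\varrho$, translation and scaling give
\begin{equation}
\int_{|z|<\varrho}\frac{\chi^2\,d\xi\,d\chi}{|z-p|^2|z-q|^2}=\pi\log\frac{\varrho}{|p-q|}+{\rm const}+o(1)\;.
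\end{equation}
The radius and the constant cancel among the three fractions, leaving
\begin{equation}
\int_{\mathbb C}\frac{\chi^2\,d\xi\,d\chi}{|z|^2|z-1|^2|z-\lambda|^2}
=-\pi\Bigl[\frac{\log(1-\lambda)}\lambda+\frac{\log\lambda}{1-\lambda}\Bigr]=2\pi L'(\lambda)\;.
\end{equation}
Hence $d\log\Hol=\frac i{2\pi}H(w_1,w_2,w_3)\,dL(\lambda)$, in agreement with \eqref{CC}.

For general $n$, the variation (W3) is trilinear in the windings, and terms with a repeated label vanish. It is therefore a sum of three-point contributions, one for each triple. The integration constant is fixed by \eqref{fact} and induction on $n$, since $\lambda_{i,n-1,n}\to0$ as $z_{n-1}\to z_n$. This gives
\begin{equation}\label{mu}
\mu(\psi_1,\dots,\psi_n)=\exp\Bigl(\frac i{2\pi}\sum_{i<j<k}H(w_i,w_j,w_k)\,L(\lambda_{ijk})\Bigr)\;\psi_1\star\bigl(\psi_2\star(\cdots\star\psi_n)\bigr)\;.
\end{equation}
If we instead merge the points starting from $z_1$ and $z_2$, every $\lambda_{ijk}$ tends to one, and we arrive at
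\begin{equation}\label{Nprod}
\boxed{\;\bigl((\psi_1\star\psi_2)\star\cdots\bigr)\star\psi_n
=\exp\Bigl(\frac{2\pi i}{24}\sum_{i<j<k}H(w_i,w_j,w_k)\Bigr)\;\psi_1\star\bigl(\psi_2\star(\cdots\star\psi_n)\bigr)\;.\;}
\end{equation}
This phase has the exponential form \eqref{old}, which now holds at finite flux and with a coefficient fixed by the flux quantum.

\paragraph{Remarks}
\begin{itemize}
\item The associator does not depend on trivializations or on the choice of gerbe. It does not contradict crossing symmetry, because $\star$ keeps only the ground states in the intermediate channel. The full correlator interpolates between the bracketings through \eqref{mu}.

\item For constant flux the product can be written explicitly. When $X$ is varied for $n=2$, the integral in (W3) is proportional to $\int d\vartheta_1\wedge d\vartheta_2$, which vanishes by reflection symmetry. Integrating the connection \eqref{conn} then gives
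\begin{equation}\label{star}
(\psi_1\star\psi_2)(X)=e^{2\pi i\beta(w_1,w_2)}\;e^{\frac{\pi i}2H(X,w_1,w_2)}\;\psi_1(X)\,\psi_2\bigl(X+\tfrac12w_1\bigr)\;,
\end{equation}
where the constants $\beta$ depend on the trivializations. Apart from $\beta$, this has the structure of the phase-space product of \cite{MSS,BL}.

\item Equation \eqref{star} provides a check. Its $X$-dependent phase contributes $-\frac18H(w_1,w_2,w_3)$ to $\mathcal A$. By \eqref{24}, the coboundary of $\beta$ must therefore be $\frac16H(w_1,w_2,w_3)$ modulo integers. Anti-symmetrizing a coboundary gives zero, so this requires $H(w_1,w_2,w_3)\in\mathbb Z$. That is exactly the quantization condition we started from.
\end{itemize}

\section{Non-associativity on shell}
\label{sec_mono}

The phase in \eqref{Nprod} is trivial if $w_1+\dots+w_n=0$, as observed for \eqref{old} in \cite{BDLPR}. We now show that the correlators nevertheless retain a topological effect of the flux. In this section $H$ is constant, but we do not assume it to be integral. The function $\Phi$ in \eqref{Phi} is then still defined on marked surfaces.

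\paragraph{Change of marking}
Let $\varphi$ be an orientation-preserving diffeomorphism of $\Sigma_\epsilon$ which fixes $p_0$ and the boundary pointwise. We assume that $\varphi(e)-e$ is null-homologous for every cut $e$. Such diffeomorphisms represent the Torelli group. They describe closed paths in moduli space along which all periods, as well as the $x_i$, return to their initial values.

Changing the marking by $\varphi$ replaces $x$ with $x\circ\varphi$. By assumption, the difference $u=x\circ\varphi-x$ is a single-valued function with values in $V$, which vanishes at $p_0$ and on the boundary. Integrating \eqref{dF} along the homotopy $h=x+su$ gives
\begin{equation}
\Phi[x\circ\varphi]-\Phi[x]=\int_{[0,1]\times\Sigma_\epsilon}h^*H\;.
\end{equation}
The map $h$ descends to the mapping torus of $\varphi$, and it is independent of $s$ on the boundary. We fill each boundary torus with a solid torus in which the $s$-circle is contractible, and call the resulting closed manifold $M_\varphi$. The map $h$ extends over the solid tori and sends them to curves, so they carry no flux. Therefore
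\begin{equation}\label{mono}
\boxed{\;\Phi[x\circ\varphi]-\Phi[x]=H\bigl(J(\varphi)\bigr)\;,\qquad
J(\varphi)=h_*[M_\varphi]\in H_3(T^d,\mathbb Z)={\textstyle\bigwedge^3}\Lambda\;.\;}
\end{equation}
The class $J$ is additive in $\varphi$, and independent of the moduli and of the momenta. For $N=0$ it is the image of the Johnson homomorphism under the period map of $x$ \cite{Johnson,Hain}.

Let $\Gamma\subset\Lambda$ be the lattice generated by the $w_i$, $A_I$ and $B_I$. The $s$-circle through $p_0$ is mapped to a point, so $h$ lifts to $V/\Gamma$. It follows that $J(\varphi)\in\bigwedge^3\Gamma$.

\paragraph{Borromean braids}
To see which values occur, consider a sector with $B_I=0$. For $N=0$, such sectors obey the selection rule of section \ref{sec_const}. Cutting $\Sigma_\epsilon$ along disjoint curves parallel to the $\gamma_I$ gives a sphere with $2g+N$ holes. Their windings $\pm A_I$ and $w_i$ generate $\Gamma$.

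We choose a disc which avoids $p_0$ and contains three of the holes, with windings $u_1,u_2,u_3$. Let $\varphi$ be the pure braid $(\sigma_1\sigma_2^{-1})^3$ of these holes, with zero framing. Its closure is the Borromean link. All linking numbers vanish, so $\varphi$ satisfies our homological assumption, and $u$ is supported in the three-holed disc.

We can thus compute $J(\varphi)$ from this disc alone. Filling the outer boundary torus restores the three-sphere, and filling the other three performs zero-surgery on the Borromean link. The result is $T^3$, whose first homology has the three meridians as a basis \cite{GS}. Since $h$ maps the meridians to $u_1,u_2,u_3$, we find
\begin{equation}\label{borr}
J(\varphi)=\pm\,u_1\wedge u_2\wedge u_3\;.
\end{equation}
These elements generate $\bigwedge^3\Gamma$. Hence, in every sector with $B_I=0$, the monodromies of $\Phi$ under the Torelli group form exactly the group $H\bigl(\bigwedge^3\Gamma\bigr)\subset\mathbb R$.

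\paragraph{Summary and remarks}
\begin{itemize}
\item In these sectors, $e^{2\pi i\Phi}$ is invariant under the Torelli group if and only if $H$ is integral on $\Gamma$. For integral flux, invariance under all mapping classes was shown below \eqref{corr}.

\item The truncation $1+2\pi i\Phi$ is invariant only if $H$ vanishes on $\Gamma$. In particular, the $R$-flux four-point function at linear order is multi-valued when $H(w_1,w_2,w_3)\neq0$. It is the exponentiation, together with flux quantization, which makes the correlator well defined.

\item After momentum conservation, $g+\max(N-1,0)$ of the vectors $A_I$ and $w_i$ can be chosen freely. For $H\neq0$ there are sectors with non-zero monodromy whenever this number is at least three. This includes $(g,N)=(0,4)$, $(1,3)$, $(2,2)$ and $(3,0)$. For integral flux the monodromy is a winding number of the phase around a loop in moduli space, so no constant redefinition of the operators can remove it.

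\item On the sphere, the Borromean braid moves $\lambda_{123}$ along the commutator of loops around $0$ and $1$. This shifts $L(\lambda)$ and $L(\ov\lambda)$ by the same constant $\pm4\pi^2$ and leaves all logarithms unchanged. Equation \eqref{CC} then gives a monodromy $\pm H(w_1,w_2,w_3)$, in agreement with \eqref{borr}. With half the coefficient, the four-point function would change sign for odd flux.
\end{itemize}

\section{Summary}

We have studied closed strings on a torus with $H$-flux, embedded in a flat space of split signature in which the flux is null. The tachyon correlators of this theory are given by \eqref{corr} at every genus, for arbitrary momenta and windings and at finite flux. For constant flux, the Rogers dilogarithm of \cite{BDLPR,P} is the genus-zero case of the iterated integrals \eqref{Phi}.

The operator product of winding tachyons defines a binary product, whose associator \eqref{assoc} is the flux through two tetrahedra. For constant flux it is a 24th root of unity, and the exponential $N$-product is the ratio of two bracketings. Momentum conservation removes this constant phase from the amplitudes. It does not remove the monodromy \eqref{mono}, which is compatible with crossing symmetry and modular invariance only through the exponentiation of a quantized flux.

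Two questions remain open. We have considered only states without oscillator excitations, and the extension to gravitons would be needed for an effective action. Furthermore, our exact theory is not unitary. It would be interesting to know how \eqref{assoc} is corrected by the back-reaction of the flux on a positive-definite metric.

\end{document}
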